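\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{_{\rm loc}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[The optimal Harnack constant for parabolic quasiminimizers]
{The optimal Harnack constant for parabolic quasiminimizers in metric
measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
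We study parabolic quasiminimizers associated with Trudinger's doubly
nonlinear equation on a complete geodesic space with a doubling measure
and a $(1,p)$-Poincar\'e inequality. For all $1<p<\infty$ and $K\ge1$ we
prove a Harnack inequality for nonnegative $K$-quasiminimizers, and we
determine the size of the constant. For cylinders of fixed shape, the
optimal bound for its logarithm has order $K^{p/(p-1)}$. When the shape
varies as well, the bound contains a term $K^{1/(p-1)}$ multiplied by
$\log K$, $\log\log K$ or $1$, according as the dimension of the measure
is greater than, equal to or less than $p$. Matching examples are given
in every $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns variational inequalities modelled on Trudinger's
equation
\begin{equation}\label{equation}
\partial_t(|u|^{p-2}u)-\Delta_pu=0,\qquad
\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u),
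\end{equation}
where $1<p<\infty$. Given $K\ge1$, a function $u$ on a Euclidean
space-time cylinder is a parabolic $K$-quasiminimizer if
\[
p\int|u|^{p-2}u\,\phi_t\,dx\,dt+\int_{\supp\phi}|\nabla u|^p\,dx\,dt
\le K\int_{\supp\phi}|\nabla(u+\phi)|^p\,dx\,dt
\]
for all test functions $\phi$. For $K=1$ one speaks of parabolic
minimizers, and these are the weak solutions of \eqref{equation}. With
upper gradients in place of gradients, the definition makes sense on a
metric measure space.

Harnack's inequality for \eqref{equation} is due to Trudinger \cite{Tru}.
Kinnunen and Kuusi \cite{KK} proved it for doubling measures on $\R^n$
which support a Poincar\'e inequality. Marola and Masson \cite{MM}
extended it to geodesic metric spaces, for minimizers that are locally
bounded and locally bounded away from zero. Recently Elenius and Kinnunen
\cite{EK} treated all nonnegative minimizers. They also showed, under
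reflexivity and compactness assumptions, that doubling and the Poincar\'e
inequality are necessary. The results of \cite{MM,EK} concern $K=1$.

Parabolic quasiminimizers go back to Wieser \cite{Wie}, who followed
Giaquinta and Giusti \cite{GG}. For $p=2$ they belong to De Giorgi
classes, for which Harnack's inequality was proved by Wang \cite{Wang} in
$\R^n$ and by Kinnunen, Marola, Miranda and Paronetto \cite{KMMP} in
metric spaces. Gianazza and Vespri \cite{GV} and Liao \cite{Liao} studied
Euclidean De Giorgi classes of order $p$, whose time term differs from
that of \eqref{equation} when $p\ne2$. To our knowledge, the case $K>1$,
$p\ne2$ has not been treated in metric spaces, and the optimal size of
the constant has not been determined in these works.

Our main result, Theorem~\ref{thm:Harnack}, applies to every nonnegative
$K$-quasiminimizer in a cylinder of radius $r$ and height $2Tr^p$. For
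the subcylinders $\delta Q^\pm$ of \cite{MM}, $0<\delta<1$, it states that
\[
\esssup_{\delta Q^-}u\le e^{C\HH}\essinf_{\delta Q^+}u,
\]
where $C$ depends only on $p$ and the structural constants of the space,
and
\begin{equation}\label{H}
\HH=K^{\frac p{p-1}}\,T+K^{\frac1{p-1}}L(K)
+\bigl((1-\delta)^pT\bigr)^{-\frac1{p-1}}.
\end{equation}
Here, with $q_\mu$ denoting the dimension of the measure as in
\eqref{dimension},
\begin{equation}\label{L}
L(s)=\begin{cases}
1+\log s,& q_\mu>p,\\
1+\log(1+\log s),& q_\mu=p,\\
1,& q_\mu<p.
\end{cases}
\end{equation}
Theorem~\ref{thm:sharp} shows that in $\R^n$ the logarithm of the best
constant is comparable to $\HH$. This holds for every $n\ge1$ and $p>1$,
uniformly in $K\ge1$, $T>0$ and $1/2\le\delta<1$. We make no claim of
optimality as $\delta\to0$.

For comparison, solutions of linear equations in divergence form, with a
symmetric coefficient matrix whose eigenvalues lie in $[1,K]$, are
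$K$-quasiminimizers with $p=2$. Moser's constant \cite{Mos} for them is
$e^{CK}$, whereas for the whole class the correct constant is $e^{CK^2}$.
We also obtain a weak Harnack inequality for quasisuperminimizers. Its
exponent has the optimal order $K^{-1/(p-1)}$ if $q_\mu>p$, and it can be
taken independent of $K$ if $q_\mu\le p$.

The proof in \cite{MM} uses a cancellation between the two energies which
is lost when $K>1$. We compare $u$ with $\max\{u,k\eta\}$ for a cutoff
function $\eta$. This gives an energy estimate that is linear in $K$, and
we sum it over about $K^{1/(p-1)}$ levels $k$. The idea of obtaining
logarithmic estimates by summation over levels is found in
\cite{DG,Liao}. We also use expansion of positivity as in \cite{DGV,EK},
local clustering as in \cite{DGVc,Liao}, and the selection of an almost
maximal point due to Krylov and Safonov \cite{KS}. These tools give
\eqref{H} for $q_\mu>p$. For $q_\mu\le p$ we need in addition a stopping
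time argument with cutoff functions of small energy,
Lemma~\ref{lem:step}.

\section{Preliminaries}

We fix the notation and state the facts that will be used without proof.
General references are \cite{BB,HKST}.

\subsection{Metric measure spaces}
Throughout, $1<p<\infty$ and $(X,d)$ is a complete geodesic metric space.
The Borel measure $\mu$ satisfies
$0<\mu(B(x,2r))\le C_\mu\mu(B(x,r))<\infty$ for all open balls. In
particular, closed balls are compact. We fix $q_\mu>0$ and $C_q$ such that
\begin{equation}\label{dimension}
\mu(B(x,R))\le C_q(R/r)^{q_\mu}\mu(B(x,r)),\qquad x\in X,\ 0<r\le R.
\end{equation}
Such constants exist by doubling, and any admissible pair may be used. In
$\R^n$ we take $q_\mu=n$.

We write $N^{1,p}$ for the Newtonian space and $g_f$ for the minimal
$p$-weak upper gradient of $f$. Besides the sum, product and chain rules
we use that $g_f=g_h$ almost everywhere on $\{f=h\}$, and that
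\begin{equation}\label{convex}
g_{(1-\zeta)f+\zeta h}\le(1-\zeta)g_f+\zeta g_h+|f-h|g_\zeta
\end{equation}
for Lipschitz $0\le\zeta\le1$; see \cite[Chapter 2]{BB}. We assume the
weak $(1,p)$-Poincar\'e inequality
\[
\fint_{B(x,r)}|f-f_{B(x,r)}|\,d\mu
\le C_pr\Bigl(\fint_{B(x,\Lambda r)}g^p\,d\mu\Bigr)^{1/p}
\]
for all balls, all integrable $f$ and all upper gradients $g$ of $f$.
Here $f_B$ is the mean of $f$ over $B$. Lipschitz functions are then
dense in $N^{1,p}(X)$ \cite[Theorem 5.1]{BB}.

The numbers $p,C_\mu,q_\mu,C_q,C_p,\Lambda$ are called the \emph{data}.
The letters $C,c,C_0,C_1,\dots$ denote positive constants depending only
on the data. They never depend on $K$, $T$ or $\delta$.

\subsection{Parabolic setting}
Let $\Om\subset X$ be open, let $I$ be an open interval, and put
$\nu=\mu\otimes\mathcal L^1$. The space
$L^p\loc(I;N^{1,p}\loc(\Om))$ is understood in the sense of Bochner, and
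upper gradients are taken in the space variable. We write
$u(t)=u(\cdot,t)$, and $\Lip_0$ denotes Lipschitz functions with compact
support.

\begin{deff}
Let $K\ge1$. A nonnegative $u\in L^p\loc(I;N^{1,p}\loc(\Om))$ is a
\emph{parabolic $K$-quasiminimizer} if
\begin{equation}\label{qm}
p\int u^{p-1}\phi_t\,d\nu+\int_{\supp\phi}g_u^p\,d\nu
\le K\int_{\supp\phi}g_{u+\phi}^p\,d\nu
\end{equation}
for all $\phi\in\Lip_0(\Om\times I)$. It is a
\emph{$K$-quasisuperminimizer} if this holds for $\phi\ge0$, and a
\emph{$K$-quasisubminimizer} if this holds for $\phi\le0$.
\end{deff}

Given $(x_0,t_0)$, $r,T>0$ and $0<\delta<1$, the cylinders of \cite{MM}
are
\begin{align*}
Q_r&=B(x_0,r)\times(t_0-Tr^p,t_0+Tr^p),\\
\delta Q^\pm&=B(x_0,\delta r)\times
\Bigl\{t:\ \Bigl(\frac{1-\delta}2\Bigr)^p<\pm\frac{t-t_0}{Tr^p}
<\Bigl(\frac{1+\delta}2\Bigr)^p\Bigr\}.
\end{align*}

The natural time scale for a ball of radius $r$ will be $r^p/K$.
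Replacing $u(x,t)$ by $u(x,t/K)$ turns \eqref{qm} into
\begin{equation}\label{nqm}
p\int u^{p-1}\phi_t\,d\nu+\frac1K\int_{\supp\phi}g_u^p\,d\nu
\le\int_{\supp\phi}g_{u+\phi}^p\,d\nu.
\end{equation}
We use the word \emph{normalized} when \eqref{nqm} takes the place of
\eqref{qm}, and we set
\[
a=K^{1/(p-1)}\ge1.
\]
The data and \eqref{nqm} are unchanged if $u$ or $\mu$ is multiplied by a
positive constant, or if $d$ and $t$ are replaced by $d/r$ and
$(t-t_0)/r^p$. We refer to these operations as scaling.

A time $t\in I$ is \emph{regular} if $u(t)\in N^{1,p}\loc(\Om)$ and
\[
\lim_{h\to0}\fint_{t-h}^{t+h}\|u(s)-u(t)\|^p_{L^p(\Om')}\,ds=0
\quad\text{for all }\Om'\Subset\Om.
\]
Almost every time is regular. A bound for $u$ which holds almost
everywhere in an open cylinder holds $\mu$-almost everywhere at each of
its regular times. A property holds \emph{on half of} a ball $B$ if it
holds on a subset of measure at least $\mu(B)/2$.

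\subsection{Sobolev--Poincar\'e inequalities}
Since $X$ is geodesic, there is $\kappa>p$, depending only on the data,
such that
\[
\Bigl(\fint_B|f-f_B|^\kappa\,d\mu\Bigr)^{1/\kappa}
\le Cr\Bigl(\fint_Bg_f^p\,d\mu\Bigr)^{1/p}
\]
for $B=B(x,r)$ and $f\in N^{1,p}(B)$; see \cite[Theorem 9.1.15]{HKST}. If
$f$ vanishes on a subset of $B$ of measure $\alpha\mu(B)$, then
$\alpha|f_B|^p\le\fint_B|f-f_B|^p\,d\mu$, so that
\begin{equation}\label{P1}
\int_B|f|^p\,d\mu\le\frac C\alpha\,r^p\int_Bg_f^p\,d\mu.
\end{equation}
For general $f$, H\"older's inequality gives, with $\sigma=1-p/\kappa$,
\begin{equation}\label{P2}
\int_B|f|^p\,d\mu\le
C\Bigl(\frac{\mu(B\cap\{f\ne0\})}{\mu(B)}\Bigr)^\sigma
\int_B(r^pg_f^p+|f|^p)\,d\mu.
\end{equation}

\subsection{Clustering and iteration}
The following is a version of the clustering lemma of \cite{DGVc}.

\begin{lemma}\label{lem:cluster}
Let $E$ be a bounded measurable set and
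$E_\rho=\bigcup_{y\in E}B(y,\rho)$. Suppose that $f\in N^{1,p}(E_\rho)$
equals $1$ on $E$. There is $C_1$ such that, if
\[
\mu(E)>C_1\rho^p\int_{E_\rho}g_f^p\,d\mu,
\]
then $f\ne0$ on half of $B(y,\rho)$ for some $y\in E$.
\end{lemma}

\begin{proof}
The balls of radius $\rho$ centred at a maximal $\rho$-separated subset
of $E$ cover $E$ and have bounded overlap. If the conclusion fails, then
\eqref{P1} holds in each of them with $\alpha=1/2$. Summing contradicts
the hypothesis.
\end{proof}

We also use the usual iteration lemma. Let $Y_j\ge0$, $A>0$ and $B>1$.
Then
\begin{equation}\label{iteration}
Y_{j+2}\le AB^jY_j^{1+\sigma},\quad Y_0\le A^{-1/\sigma}B^{-2/\sigma^2}
\quad\Longrightarrow\quad Y_{2j}\to0,
\end{equation}
since $Y_{2j}\le B^{-2j/\sigma}Y_0$ by induction.

\section{Expansion of positivity for parabolic quasisuperminimizers}

We begin with energy estimates. From them we deduce that a lower bound on
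half of a ball spreads to the doubled ball at the cost of a factor
$e^{-Ca}$.

For $z\in\R$ and $k\ge0$ write $z^{p-1}=|z|^{p-2}z$ and
\[
b(z,k)=(p-1)|z|^p-pkz^{p-1}+k^p.
\]
This function is nonnegative and homogeneous of degree $p$. For
$0\le z\le1$ we have $b(z,1)=p(p-1)\int_z^1(1-y)y^{p-2}\,dy$ and
$b(1,z)=p\int_z^1(1-y^{p-1})\,dy$. Hence
\begin{equation}\label{b}
c(1-z)^2\le b(z,1)\le1,\qquad c(1-z)^2\le b(1,z)\le p.
\end{equation}
The first lemma also covers quasisubminimizers, for use in the next
section.

\begin{lemma}\label{lem:energy}
Let $\psi\ge0$ be Lipschitz on $X$, and let $\xi\in\Lip_0(\Om)$,
$0\le\xi\le1$. Let $u$ be a normalized quasisuperminimizer in
$\Om\times I$, and put $D=\{u<\psi\}$, $E=\{u\le\psi\}$. Then, for regular
$t_1<t_2$,
\begin{multline*}
\Bigl[\int b(u,\psi)\chi_E\,\xi\,d\mu\Bigr]_{t_1}^{t_2}
+\frac1K\int_{t_1}^{t_2}\!\int_{\{\xi>0\}}g_u^p\chi_D\,d\mu\,dt\\
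\le\int_{t_1}^{t_2}\!\int_{\supp\xi}
\bigl((1-\xi)g_u+\xi g_\psi+|u-\psi|g_\xi\bigr)^p\chi_E\,d\mu\,dt.
\end{multline*}
For a normalized quasisubminimizer the same holds with $D=\{u>\psi\}$ and
$E=\{u\ge\psi\}$.
\end{lemma}

\begin{proof}
Let $\zeta\in\Lip_0(\Om\times I)$, $0\le\zeta\le1$. Multiplying $u$ by a
cutoff function, we obtain $w\in L^p(\R;N^{1,p}(X))$ which equals $u$
near $\supp\zeta$. We use exponential mollification (see \cite{BDM}) with
time reversed:
\[
w_h(t)=\frac1h\int_0^\infty e^{-s/h}w(t+s)\,ds.
\]
Then $w_h\to w$ in $L^p(\R;N^{1,p}(X))$ as $h\to0$, and
$\partial_tw_h=(w_h-w)/h$. Thus
$(w^{p-1}-w_h^{p-1})\partial_tw_h\le0$. Finite sums of products
$\gamma(t)f(x)$, with $\gamma\in C_0^\infty(\R)$ and $f\in N^{1,p}(X)$
bounded and Lipschitz, are dense in $W^{1,p}(\R;N^{1,p}(X))$.
Approximating each $w_h$ by such sums and taking a diagonal sequence, we
find bounded Lipschitz functions $U_j$ which converge to $w$ in
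$L^p(\R;N^{1,p}(X))$ and almost everywhere, and satisfy
\begin{equation}\label{sign}
\bigl((w^{p-1}-U_j^{p-1})\partial_tU_j\bigr)_+\to0\quad\text{in }L^1(\nu).
\end{equation}

Define $D_j,E_j$ like $D,E$, with $U_j$ in place of $u$. The function
$\phi_j=\zeta(\psi-U_j)\chi_{D_j}$ belongs to $\Lip_0(\Om\times I)$ and
has the sign required in \eqref{nqm}. Almost everywhere,
\[
\partial_t\phi_j=\bigl(\zeta_t(\psi-U_j)-\zeta\,\partial_tU_j\bigr)\chi_{D_j},
\]
and $pU_j^{p-1}\partial_tU_j\,\chi_{D_j}$ is the time derivative of
$(|U_j|^p-\psi^p)\chi_{D_j}$. Integration by parts therefore gives
\[
p\int U_j^{p-1}\partial_t\phi_j\,d\nu=-\int_{D_j}b(U_j,\psi)\zeta_t\,d\nu.
\]
By \eqref{sign} and H\"older's inequality, the lower limit of
$\int(u^{p-1}-U_j^{p-1})\partial_t\phi_j\,d\nu$ is nonnegative. Since
$b(k,k)=0$, it follows that
\[
\liminf_{j\to\infty}p\int u^{p-1}\partial_t\phi_j\,d\nu
\ge-\int_Eb(u,\psi)\zeta_t\,d\nu.
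\]

Next, $D_j\cap\{\zeta>0\}\subset\supp\phi_j\subset E_j\cap\supp\zeta$. On
$E_j$ we have $u+\phi_j=(1-\zeta)u+\zeta\psi+\zeta(u-U_j)$, and
$g_{\zeta(u-U_j)}\to0$ in $L^p(\nu)$. Moreover,
$\chi_D\le\liminf\chi_{D_j}$ and $\limsup\chi_{E_j}\le\chi_E$ almost
everywhere. Hence \eqref{nqm}, \eqref{convex} and Fatou's lemma yield
\begin{multline*}
-\int_Eb(u,\psi)\zeta_t\,d\nu+\frac1K\int_{D\cap\{\zeta>0\}}g_u^p\,d\nu\\
\le\int_{E\cap\supp\zeta}
\bigl((1-\zeta)g_u+\zeta g_\psi+|u-\psi|g_\zeta\bigr)^p\,d\nu.
\end{multline*}
Take $\zeta=\xi\min\{1,(t-t_1)_+/h,(t_2-t)_+/h\}$ and let $h\to0$. Since
$t_1$ and $t_2$ are regular, the claim follows.
\end{proof}

In the rest of this section $u$ is a normalized quasisuperminimizer in
$\Om\times I$. For $z\ge0$ and $k,N>0$ put
\begin{gather*}
F(z)=b(\min\{z,1\},1),\qquad \Phi(z)=\min\{z,1\}^{p-1},\\
v_{k,N}=\min\{1,N^{-1}\log_+(k/u)\}.
\end{gather*}
The function $F$ is nonincreasing, and $\Phi\le1-F\le p\Phi$. Also,
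$v_{k,N}$ is a Lipschitz function of $u$. It equals $0$ where $u\ge k$
and $1$ where $u\le ke^{-N}$.

\begin{lemma}\label{lem:super}
Let $\eta\in\Lip_0(\Om)$, $0\le\eta\le1$, and
$\Gamma\ge\int g_\eta^p\,d\mu$. Let $k,N>0$, $0<\eps\le1$, and let
$t_1<t_2$ be regular. Then
\begin{multline}\label{E1}
\Bigl[\int_{\{\eta>0\}}\eta^pF\Bigl(\frac u{k\eta}\Bigr)d\mu\Bigr]_{t_1}^{t_2}
+\frac1{Kk^p}\int_{t_1}^{t_2}\!\int_{\{u<k\eta\}}g_u^p\,d\mu\,dt\\
\le\int_{t_1}^{t_2}\!\int_{\{u\le k\}}g_\eta^p\,d\mu\,dt,
\end{multline}
\begin{equation}\label{E2}
p\int\eta\,\Phi\Bigl(\frac{u(t_2)}k\Bigr)d\mu
\ge\int_{\{\eta=1\}}\Phi\Bigl(\frac{u(t_1)}k\Bigr)d\mu-\Gamma(t_2-t_1),
\end{equation}
and
\begin{equation}\label{E3}
\int_{t_1}^{t_2}\!\int_{\{\eta\ge\eps\}}g_{v_{k,N}}^p\,d\mu\,dt
\le\Bigl(\frac e\eps\Bigr)^p\frac{K(N+1)}{N^p}\min\{M_1,M_2\},
\end{equation}
where
\begin{align*}
M_1&=\mu(\{\eta>0,\ u(t_1)\le k/\eps\})
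+\int_{t_1}^{t_2}\!\int_{\{u\le k/\eps\}}g_\eta^p\,d\mu\,dt,\\
M_2&=p\int_{\{\eta>0\}}\Phi\Bigl(\frac{u(t_2)}{ke^{-N}}\Bigr)d\mu
+\Gamma(t_2-t_1).
\end{align*}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:energy} with $\psi=k\eta$ and with $\xi=1$ on
$\supp\eta$. Outside $\supp\eta$ the set $E$ is $\{u=0\}$, where all the
integrands vanish almost everywhere. This gives \eqref{E1}. Inequality
\eqref{E2} follows from \eqref{E1}, from $1-F\ge\Phi$, and from
\begin{equation}\label{FPhi}
\eta^p(1-F(z/\eta))\le p\eta^p\Phi(z/\eta)\le p\eta\,\Phi(z).
\end{equation}
For \eqref{E3}, put $l_i=ke^{-i}/\eps$ for the integers $0\le i<N$. On
the set where $\eta\ge\eps$ and $ke^{-i-1}\le u<ke^{-i}$ we have
$u<l_i\eta$ and
\[
g_{v_{k,N}}\le\frac{g_u}{Nu}\le\frac{e\,g_u}{\eps Nl_i}.
\]
Almost everywhere else in $\{\eta\ge\eps\}$ we have $g_{v_{k,N}}=0$.
Since $ke^{-N}\le l_i\le k/\eps$, the second term of \eqref{E1} at the
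level $l_i$ is at most $M_1$. By \eqref{FPhi} it is also at most $M_2$.
Summing over $i$ proves \eqref{E3}.
\end{proof}

\begin{lemma}\label{lem:prop}
Write $B_R=B(x,R)$, and suppose that $B_5\subset\Om$ and $\mu(B_1)=1$.
Let $0$ be a regular time with $\mu(B_1\cap\{u(0)\ge1\})\ge\alpha>0$. Put
\[
J=I\cap\Bigl(0,\frac\alpha{2C_\mu}\Bigr),\qquad
l=\Bigl(\frac\alpha{4pC_\mu}\Bigr)^{1/(p-1)}.
\]
Then $\mu(B_2\cap\{u(t)\ge l\})\ge\alpha/(4p)$ for regular $t\in J$, and
\[
\int_J\int_{B_3}g_{v_{l,N}}^p\,d\mu\,dt\le C(a/N)^{p-1}
\quad\text{for }N\ge1.
\]
\end{lemma}

\begin{proof}
Use \eqref{E2} with a $1$-Lipschitz cutoff function which is $1$ on $B_1$
and $0$ outside $B_2$, and with $\Gamma=C_\mu$. We get
$p\int_{B_2}\Phi(u(t))\,d\mu\ge\alpha/2$. The set $\{u(t)<l\}$ contributes
at most $\alpha/4$ to the left side, which proves the first claim. The
second is \eqref{E3} with $\eps=1$ and a cutoff function between $B_3$
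and $B_4$, for which $M_1\le C$.
\end{proof}

From now on $\theta=1/(4C_\mu)$.

\begin{lemma}\label{lem:expansion}
Suppose that $B(x,5r)\subset\Om$, and let $s,t$ be regular times with
$\theta r^p/2<t-s<\theta r^p$. If $u(s)\ge k>0$ on half of $B(x,r)$, then
$u(t)\ge ke^{-Ca}$ almost everywhere in $B(x,2r)$.
\end{lemma}

\begin{proof}
After scaling we are in the situation of Lemma~\ref{lem:prop} with
$\alpha=1/2$, and $J=(0,\theta')$ with $\theta/2<t<\theta'\le\theta$. For
$M\ge1$ to be chosen, put
\[
k_j=l\exp\bigl(-(M+1-2^{-j})a\bigr),\quad r_j=2+2^{-j},\quad
s_j=(1-2^{-j})\theta/2.
\]
Let $Z_j=B_{r_j}\times(s_j,\theta')$ and $Y_j=\nu(Z_j\cap\{u\le k_j\})$.
Lemma~\ref{lem:prop} and \eqref{P1}, applied to $v_{l,Ma}$ in $B_3$, give
\[
Y_0\le CM^{1-p}.
\]

Let $\eta$ be a $2^{j+1}$-Lipschitz cutoff function which is $1$ on
$B_{r_{j+1}}$ and $0$ outside $B_{r_j}$. Choose a regular
$t_1\in(s_j,s_{j+1})$ with
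$\mu(B_{r_j}\cap\{u(t_1)\le k_j\})\le C2^jY_j$. Since $a\ge1$, \eqref{b}
gives $F(k_{j+1}/k_j)\ge c4^{-j}$. Thus \eqref{E1} at the level $k_j$
implies
\[
\mu(B_{r_{j+1}}\cap\{u(t_2)\le k_{j+1}\})\le C^{j+1}Y_j
\]
for regular $t_2\in(s_{j+1},\theta')$.

Let $v=v_{k_{j+1},N}$ with $N=2^{-j-2}a$. Then $v=1$ on
$\{u\le k_{j+2}\}$. Because $Ka=a^p$, we have
$K(N+1)N^{-p}\le2\cdot2^{(j+2)p}$. Hence \eqref{E3}, with $\eps=1$ and
$M_1$, gives $\int_{Z_{j+1}}g_v^p\,d\nu\le C^{j+1}Y_j$. Applying
\eqref{P2} at each time, we obtain
\[
Y_{j+2}\le\int_{Z_{j+1}}v^p\,d\nu\le C^{j+1}Y_j^{1+\sigma}.
\]
By \eqref{iteration}, $Y_{2j}\to0$ for some $M$ depending only on the
data. Therefore $u\ge le^{-(M+1)a}\ge e^{-Ca}$ almost everywhere in
$B_2\times(\theta/2,\theta')$.
\end{proof}

\begin{lemma}\label{lem:chain}
There is $C_2\ge2$ with the following property. Let $0<\rho\le R$ and
$B(y,5R)\subset\Om$, and let $s,t$ be regular times with $t-s\ge R^p$. If
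$u(s)\ge k$ on half of $B(y,\rho)$, then
\[
u(t)\ge k\exp\Bigl(-C_2a\Bigl(\log\frac R\rho+\frac{t-s}{R^p}\Bigr)\Bigr)
\quad\text{a.e.\ in }B(y,2R).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:expansion} successively with the radii
$\rho,2\rho,4\rho,\dots$ not exceeding $R$. This takes time at most
$2\theta R^p\le R^p/2$ and gives a lower bound in $B(y,R)$. The remaining
time $W$ exceeds $\theta R^p$. Divide it into
$\lfloor W/(\theta R^p)\rfloor+1$ equal parts. Their length lies in the
open interval $(\theta R^p/2,\theta R^p)$, so the division points may be
moved to regular times. Now apply Lemma~\ref{lem:expansion} with radius
$R$ on each part, and count the steps.
\end{proof}

\section{Local boundedness of parabolic quasisubminimizers}

For quasisubminimizers a polynomial dependence on $K$ is enough, and this
is provided by the hole filling argument of \cite{GG}. In this section
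$u$ is a normalized quasisubminimizer in $\Om\times I$, and $B_R=B(x,R)$.

\begin{lemma}\label{lem:sub}
Let $0<\rho<R$, $B_R\Subset\Om$, $k>0$ and $f=(u-k)_+$. For regular
$t_1<t_2$,
\begin{multline*}
\int_{B_\rho\cap\{u(t_2)>k\}}b(u(t_2),k)\,d\mu
+\frac1K\int_{t_1}^{t_2}\!\int_{B_\rho}g_f^p\,d\mu\,dt\\
\le p\int_{B_R\cap\{u(t_1)>k\}}u(t_1)^p\,d\mu
+\frac{CK^p}{(R-\rho)^p}\int_{t_1}^{t_2}\!\int_{B_R}f^p\,d\mu\,dt.
\end{multline*}
\end{lemma}

\begin{proof}
Denote the left side by $H(\rho)$, the first term on the right by $A_1$,
and the last double integral by $A_2$. Let $\rho\le s<s'\le R$. We use
\eqref{b} and Lemma~\ref{lem:energy}, with $\psi=k$ and a cutoff function
which is $1$ on $B_s$ and supported in $B_{s'}$. This gives
\[
H(s)\le A_1+2^pK(H(s')-H(s))+4^p(s'-s)^{-p}A_2.
\]
With $\vartheta=2^pK/(1+2^pK)$, this reads
\[
H(s)\le\vartheta H(s')+(1-\vartheta)\bigl(A_1+4^p(s'-s)^{-p}A_2\bigr).
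\]
Iterate along $s_i=R-\lambda^i(R-\rho)$, where
$\lambda=\vartheta^{1/(2p)}$. As $H(R)<\infty$, we obtain
\[
H(\rho)\le A_1+\frac{1-\vartheta}{1-\sqrt\vartheta}\,
\frac{4^pA_2}{(1-\lambda)^p(R-\rho)^p}.
\]
The first fraction is at most $2$, and
$1-\lambda\ge(1-\vartheta)/(2p)\ge c/K$.
\end{proof}

\begin{lemma}\label{lem:sup}
If $B_{3r}\times[t-2r^p,t]\subset\Om\times I$, then
\[
\esssup_{B_r\times(t-r^p,t)}u^p
\le(2K)^C\fint_{B_{2r}\times(t-2r^p,t)}u^p\,d\nu.
\]
In particular, $u$ is locally bounded.
\end{lemma}

\begin{proof}
By scaling, let $r=1$, $t=0$ and $\mu(B_1)=1$. For $k>0$ put
$k_j=(2-2^{-j})k$, $r_j=1+2^{-j}$, $Z_j=B_{r_j}\times(-r_j,0)$ and
\[
Y_j=\int_{Z_j\cap\{u>k_j\}}u^p\,d\nu.
\]
Choose a regular $t_1\in(-r_j,-r_{j+1})$ at which the integral of $u^p$
over $B_{r_j}\cap\{u>k_j\}$ is at most $2^{j+1}Y_j$. By \eqref{b},
$b(u,k_j)\ge c4^{-j}k^p$ on $\{u>k_{j+1}\}$. Let $f=(u-k_{j+1})_+$.
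Lemma~\ref{lem:sub} at the level $k_j$ gives
\begin{align*}
\mu(B_{r_{j+1}}\cap\{f(t_2)>0\})&\le C^{j+1}K^pk^{-p}Y_j,\\
\int_{Z_{j+1}}g_f^p\,d\nu&\le C^{j+1}K^{p+1}Y_j,
\end{align*}
the former for regular $t_2\in(-r_{j+1},0)$. Since $u\le2^{j+3}f$ on
$\{u>k_{j+2}\}$, inequality \eqref{P2} yields
\[
Y_{j+2}\le C^{j+1}K^{2p+1}k^{-p\sigma}Y_j^{1+\sigma}.
\]
By \eqref{iteration}, $u\le2k$ almost everywhere in $B_1\times(-1,0)$
whenever $k^p\ge CK^{(2p+1)/\sigma}Y_0$.
\end{proof}

\section{Measure estimates for parabolic quasisuperminimizers}

Let $u$ again be a normalized quasisuperminimizer in $\Om\times I$. We
now start from a lower bound on a set of small measure. In
Lemma~\ref{lem:chain} each doubling of the radius costs a factor
$e^{-Ca}$. If $q_\mu\le p$, small balls admit cutoff functions of small
energy, and the cost can be reduced provided that the centre is allowed
to move. For $0<\rho<1$ put
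\[
\omega(\rho)=\begin{cases}
(\log(1/\rho))^{-1},&q_\mu=p,\\
(\log(1/\rho))^{-2},&q_\mu<p.
\end{cases}
\]

\begin{lemma}\label{lem:step}
Let $q_\mu\le p$. There is $\rho_*\in(0,e^{-4})$, depending only on the
data, with the following property. Let $0<\rho<\rho_*$ and
$B(y,1)\times[t_0,t_0+1]\subset\Om\times I$, where $t_0$ is regular.
Suppose that $u(t_0)\ge k>0$ on half of $B(y,\rho)$. Then there are
$y'\in B(y,\rho^{1/4})$, $\rho'\in[2\rho,\rho^{3/4}]$ and a regular
$t'\in(t_0,t_0+\rho^{1/4})$ such that
\[
u(t')\ge k\exp\Bigl(-C\int_\rho^{\rho'}(1+a\omega(s))\frac{ds}s\Bigr)
\quad\text{on half of }B(y',\rho').
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega(\rho)$, $V=\mu(B(y,\rho))$ and $N=C_0(1+a\omega)$,
where $C_0\ge1$ will be large. Define
\[
h(x)=\min\Bigl\{1,\frac{4\log_+(d(x,y)/\rho^{1/2})}{\log(1/\rho)}\Bigr\}.
\]
This function is $\rho^{-1/2}$-Lipschitz, vanishes on $B(y,\rho^{1/2})$
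and equals $1$ outside $B(y,\rho^{1/4})$. We sum over the dyadic radii
$s\in[\rho^{1/2},2\rho^{1/4}]$ and use \eqref{dimension} to get
\[
\int g_h^p\,d\mu\le\frac{CV\rho^{-p}}{\log^p(1/\rho)}
\sum_s\Bigl(\frac s\rho\Bigr)^{q_\mu-p}
\le C_3V\rho^{-p}\omega^{p-1}=:\Gamma.
\]
Indeed, the sum is at most $C\log(1/\rho)$ if $q_\mu=p$, and at most
$C\rho^{(p-q_\mu)/2}$ if $q_\mu<p$.

For $j\ge0$ let $A_j=\{h\le j/(j+1)\}$. Let $\eta_j$ be $1$ on $A_j$, $0$
outside $A_{j+1}$, and affine in $h$ in between. Then $\eta_j$ is
$(j+2)^2\rho^{-1/2}$-Lipschitz and
$\int g_{\eta_j}^p\,d\mu\le\Gamma_j:=(j+2)^{2p}\Gamma$. Put
\[
m_j=2^{j-1}V,\qquad k_j=ke^{-2jN},\qquad \tau_j=\frac{m_j}{2\Gamma_j}.
\]
We select regular times $t_j$ with
\begin{equation}\label{mass}
\int_{A_j}\Phi(u(t_j)/k_j)\,d\mu\ge m_j.
\end{equation}
This holds for $j=0$ by assumption. Given $t_j$, we choose $t_{j+1}$ in
$(t_j,t_j+\tau_j)$ if that is possible, and otherwise we stop.

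Since $A_j\subset B(y,\rho^{1/4})$, \eqref{mass} and \eqref{dimension}
imply
\begin{equation}\label{jbound}
2^j\le C\rho^{-3p/4}.
\end{equation}
Thus the process stops. Moreover, if $\rho_*$ is small, then at every
stage
\[
\tau_0+\dots+\tau_j\le C2^j\rho^p\omega^{1-p}
\le C\rho^{p/4}\omega^{1-p}\le\rho^{1/4},
\]
so all the times considered lie in $[t_0,t_0+\rho^{1/4})$.

Let $j$ be the last index and $J=(t_j,t_j+\tau_j)$. For regular $t\in J$,
the stopping rule and \eqref{E2} give
\begin{equation}\label{twosided}
\int_{A_{j+1}}\Phi\Bigl(\frac{u(t)}{k_{j+1}}\Bigr)d\mu<2m_j,\qquad
p\int\eta_j\,\Phi\Bigl(\frac{u(t)}{k_j}\Bigr)d\mu\ge\frac{m_j}2.
\end{equation}
Put $\eps=1/(16p)$ and $l=k_je^{-N}$. By the first inequality, the set
$\{\eta_j\le\eps\}$ contributes at most $m_j/8$ to the left side of the
second. On $\{u<l\}$ we have
$\Phi(u/k_j)\le e^{-(p-1)N}\Phi(u/k_{j+1})$, so this set also contributes
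at most $m_j/8$ when $C_0$ is large. Hence
\[
\mu(E(t))\ge\frac{m_j}{4p},\qquad\text{where }
E(t)=\{\eta_j>\eps,\ u(t)\ge l\}.
\]

Let $v=v_{l,N}$, and apply \eqref{E3} with $\eta_j$ and $\eps/2$ on
intervals increasing to $J$. By \eqref{twosided}, $M_2\le Cm_j$. After
dividing by $\tau_j$ we find a regular $t'\in J$ with
\[
\int_{\{\eta_j\ge\eps/2\}}g_{v(t')}^p\,d\mu\le C(a/N)^{p-1}\Gamma_j.
\]
Set $\rho'=2^{1+j/(8p)}\rho$ and $E=E(t')$. For small $\rho_*$,
\eqref{jbound} gives $\rho'\le\rho^{3/4}$ and
$(j+2)^2\rho^{-1/2}\rho'\le\eps/2$. Thus
$E_{\rho'}\subset\{\eta_j\ge\eps/2\}$, and
\[
(\rho')^p\int_{E_{\rho'}}g_{v(t')}^p\,d\mu
\le C2^{j/8}(j+2)^{2p}\Bigl(\frac{a\omega}N\Bigr)^{p-1}V
\le CC_0^{1-p}m_j,
\]
with $C$ independent of $C_0$. If $C_0$ is large,
Lemma~\ref{lem:cluster} applies to $1-v(t')$. It gives $y'\in E$ such
that $u(t')>k_{j+1}=ke^{-2(j+1)N}$ on half of $B(y',\rho')$. The claim
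follows, since $j+1\le C\log(\rho'/\rho)$ and $\omega$ is increasing.
\end{proof}

In the next lemma $q_\mu$ is arbitrary and $L$ is given by \eqref{L}.

\begin{lemma}\label{lem:measure}
Let $B=B(x,r)$ with $B(x,13r)\subset\Om$, and let $s,t$ be regular times
with $(3r)^p\le t-s\le(4r)^p$. If $k,\alpha>0$ and
$\mu(B\cap\{u(s)\ge k\})\ge\alpha\mu(B)$, then
\[
u(t)\ge k\,\alpha^C\exp\bigl(-CaL(1/\alpha)\bigr)\quad\text{a.e.\ in }B.
\]
\end{lemma}

\begin{proof}
By scaling we are in the situation of Lemma~\ref{lem:prop}. Let
$v=v_{l,a}$. There is a regular $t_1\in(0,1/2)$ such that
$\int_{B_3}g_{v(t_1)}^p\,d\mu\le C/\alpha$ and such that
$E=B_2\cap\{u(t_1)\ge l\}$ has measure at least $\alpha/(4p)$. Apply
Lemma~\ref{lem:cluster} to $1-v(t_1)$ with $\rho=c\alpha^{2/p}$ and $c$
small. We obtain $y\in B_2$ such that $u(t_1)\ge le^{-a}$ on half of
$B(y,\rho)$. If $q_\mu>p$, Lemma~\ref{lem:chain} with $R=2$ completes the
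proof.

Let $q_\mu\le p$. We may assume that $\rho<\rho_*$ and that
$\sum_{i\ge0}(2^{-i}\rho_*)^{1/4}\le1/2$. Apply Lemma~\ref{lem:step}
repeatedly until the radius is at least $\rho_*$. The radius at least
doubles at each step, so the centre and the time move by at most $1/2$ in
total. The last radius is less than $1/e$, and
\[
\int_\rho^{1/e}(1+a\omega(z))\frac{dz}z
\le C\log\frac1\alpha+CaL(1/\alpha).
\]
Thus, at a regular time in $(0,1)$, we have
$u\ge\alpha^Ce^{-CaL(1/\alpha)}$ on half of a ball with centre in $B_3$
and radius in $[\rho_*,1]$. Lemma~\ref{lem:chain} with $R=2$ carries this
bound to $B$ at time $t$, at the cost of a further factor $e^{-Ca}$.
\end{proof}

\section{Harnack's inequality for parabolic quasiminimizers}

We first record the weak Harnack inequality contained in
Lemma~\ref{lem:measure}. We then prove Harnack's inequality for cylinders
of one shape, and pass to the general case by chaining.

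\begin{lemma}\label{lem:weak}
Let $u$ be a normalized quasisuperminimizer, and let $B,s,t$ be as in
Lemma~\ref{lem:measure}. Then
\[
\Bigl(\fint_Bu(s)^q\,d\mu\Bigr)^{1/q}\le e^{Ca}\essinf_Bu(t),
\qquad q=c/a.
\]
If $q_\mu\le p$, the inequality also holds with $q=c$, and with a
constant depending on $K$ and the data in place of $e^{Ca}$.
\end{lemma}

\begin{proof}
Let $m=\essinf_Bu(t)$ and $\alpha(k)=\mu(B\cap\{u(s)\ge k\})/\mu(B)$.
Since $L(z)\le1+\log z$, Lemma~\ref{lem:measure} gives
$k\alpha(k)^\beta\le Am$ with $\beta=Ca$ and $A=e^{Ca}$. If $q_\mu\le p$,
then $aL(z)-\log z$ is bounded above for $z\ge1$. In this case we may
also take $\beta=C$, with $A$ depending on $K$. For $q=1/(2\beta)$,
integration of the distribution function gives
$\fint_Bu(s)^q\,d\mu\le2(Am)^q$. This is the claim, with the constant
$4^\beta A$.
\end{proof}

\begin{lemma}\label{lem:model}
Let $u$ be a normalized quasiminimizer in
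$B(x,15r)\times(s-(8r)^p,s+(8r)^p)$. For regular $t$ with
$(6r)^p<t-s<(7r)^p$,
\[
\esssup_{B(x,r)\times(s-r^p,s)}u\le e^{CaL(K)}\essinf_{B(x,r)}u(t).
\]
\end{lemma}

\begin{proof}
Let $r=1$ and $s=0$. For $1\le\rho\le2$ put
$Z_\rho=B(x,\rho)\times(-\rho^p,0)$ and $S(\rho)=\esssup_{Z_\rho}u$. This
is finite by Lemma~\ref{lem:sup}, and we may assume $S(1)>0$. Let
$\beta=C_2a\ge2$. Choose $\rho\in[1,2)$ at which $(2-\rho)^\beta S(\rho)$
is at least half of its supremum. With $S=S(\rho)$, $\ell=2-\rho$ and
$h=\ell/(2\beta)$, we have
\begin{equation}\label{pick}
\ell^\beta S\ge S(1)/2,\qquad
S(\rho+2h)\le2(1-1/\beta)^{-\beta}S\le8S.
\end{equation}

Cover $Z_\rho$ by finitely many cylinders $B(y,h)\times(t'-h^p,t')$ with
$y\in B(x,\rho)$ and $-\rho^p<t'\le0$. In one of them the essential
supremum of $u$ is at least $S$. The larger cylinder
$B(y,2h)\times(t'-2h^p,t')$ lies in $Z_{\rho+2h}$. By
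Lemma~\ref{lem:sup} and \eqref{pick}, there is a regular
$t_1\in(-2^p,0)$ with
\[
\fint_{B(y,2h)}u(t_1)^p\,d\mu\ge(2K)^{-C}S^p,\qquad
u(t_1)\le8S\ \text{ a.e.\ in }B(y,2h).
\]
Also $\mu(B(y,\ell))\le C\beta^{q_\mu}\mu(B(y,2h))$. Consequently, for
$\alpha=(2K)^{-C}$ with a larger $C$,
\[
\mu(B(y,\ell)\cap\{u(t_1)\ge\alpha S\})\ge\alpha\mu(B(y,\ell)).
\]
Here $\log(1/\alpha)\le Ca$ and $L(1/\alpha)\le CL(K)$. By
Lemma~\ref{lem:measure}, $u(t_2)\ge Se^{-CaL(K)}$ almost everywhere in
$B(y,\ell)$ for a regular $t_2\in(-2^p,4^p)$. Lemma~\ref{lem:chain} with
$R=2$ now gives
\[
u(t)\ge\ell^\beta Se^{-CaL(K)}\quad\text{a.e.\ in }B(y,4)\supset B(x,1),
\]
and the claim follows from \eqref{pick}.
\end{proof}

\begin{theorem}\label{thm:Harnack}
Let $1<p<\infty$. Let $X$ be a complete geodesic space with a doubling
measure which satisfies \eqref{dimension} and supports a weak
$(1,p)$-Poincar\'e inequality. Let $K\ge1$, $T>0$ and $0<\delta<1$. Then
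every nonnegative parabolic $K$-quasiminimizer $u$ in $Q_r$ satisfies
\[
\esssup_{\delta Q^-}u\le e^{C\HH}\essinf_{\delta Q^+}u,
\]
where $\HH$ is given by \eqref{H} and $C$ depends only on the data.
\end{theorem}

\begin{proof}
We may assume that $r=1$, $t_0=0$ and that $u$ is normalized, with $T$
replaced by $T_*=KT$. Put
\[
\eps=1-\delta,\qquad \tau=\tfrac12(\eps/2)^pT_*,\qquad
M=T_*+(\eps^pT_*)^{-1/(p-1)}.
\]
Then $\HH=a(L(K)+M)$, and Young's inequality gives $M\ge1/\eps\ge1$.
Choose an integer $m\in[C_4M,2C_4M]$, and define $\rho$ by
$\frac34\theta\rho^pm=\tau$. If $C_4$ is large, then
\[
15\rho\le\eps,\qquad(8\rho)^p\le\tau/4,\qquad m\rho\ge1.
\]
These follow from $M\ge T_*$, $M\ge1$ and $M\ge(\eps^pT_*)^{-1/(p-1)}$,
respectively.

Let $(x,s)\in\delta Q^-$ and $(y,t)\in\delta Q^+$, with $t$ regular. Then
$-T_*+2\tau<s<-2\tau$ and $2\tau<t<T_*$. Let $S$ be the essential
supremum of $u$ over $B(x,\rho)\times(s-\rho^p,s)$. By
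Lemma~\ref{lem:model}, $u(s_1)\ge Se^{-CaL(K)}$ almost everywhere in
$B(x,\rho)$ for a regular $s_1\in(s,s+\tau/4)$. We transport this bound
to $B(y,\rho)$ at time $t$.

Divide a geodesic from $x$ to $x_0$ into $m$ pieces of length at most
$\rho$. It stays in $B(x_0,\delta)$, so Lemma~\ref{lem:expansion} applies
with radius $\rho$ at each division point. Using time steps close to
$\frac34\theta\rho^p$, we reach $B(x_0,\rho)$ at a regular time
$s_2<-\tau/2$ and lose a factor $e^{-Cam}$. In the same way, there is a
regular $s_3\in(\tau/2,t)$ such that a lower bound in $B(x_0,\rho)$ at
time $s_3$ passes to $B(y,\rho)$ at time $t$ with the loss $e^{-Cam}$.

Between $s_2$ and $s_3$ we apply Lemma~\ref{lem:chain} at $x_0$. Here
$W=s_3-s_2\in(\tau,2T_*)$, and we take $R=\min\{1/5,W^{1/p}\}\ge\rho$.
Since $T_*/\rho^p\le Cm\eps^{-p}\le CM^{p+1}$, we have
\[
\log\frac R\rho+\frac W{R^p}\le\frac1p\log\frac{2T_*}{\rho^p}+1+CT_*\le CM.
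\]
Altogether $u(t)\ge Se^{-C\HH}$ almost everywhere in $B(y,\rho)$. This
holds for every $y\in B(x_0,\delta)$ and almost every admissible $t$.
Countably many of the cylinders $B(x,\rho)\times(s-\rho^p,s)$ cover
$\delta Q^-$, and the theorem follows.
\end{proof}

\section{Optimality of the Harnack constant}

We finish with examples. The main one is a high power of a truncated
fundamental solution of the $p$-Laplacian, multiplied by a rapidly
decaying function of time. For powers of $|x|$ as elliptic
quasiminimizers, see \cite{BBp}.

\begin{theorem}\label{thm:sharp}
Let $X=\R^n$ with Lebesgue measure, $q_\mu=n\ge1$ and $1<p<\infty$. For
all $K\ge1$, $T>0$ and $1/2\le\delta<1$ there is a positive continuous
parabolic $K$-quasiminimizer $u$ in $Q_r$ such that
\[
\sup_{\delta Q^-}u\ge e^{c\HH}\inf_{\delta Q^+}u,\qquad c=c(n,p)>0.
\]
\end{theorem}

\begin{proof}
Let $Q_r=B(0,1)\times(-T,T)$, and write
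$H(u)=\log(\sup_{\delta Q^-}u/\inf_{\delta Q^+}u)$. Here
$g_u=|\nabla u|$. By convexity, weak solutions and subsolutions of
\eqref{equation} are $K$-quasiminimizers and $K$-quasisubminimizers,
respectively, for every $K\ge1$.

The function $u=\exp(\lambda x_1+\lambda^pt)$ solves \eqref{equation}.
For $\lambda=((1-\delta)^pT)^{-1/(p-1)}$ it satisfies
\[
H(u)=2\delta\lambda-2^{1-p}\lambda^p(1-\delta)^pT\ge(1-2^{1-p})\lambda.
\]
This accounts for the last term of $\HH$. If $f>0$ is the first Dirichlet
eigenfunction of the $p$-Laplacian in $B(0,1)$, with eigenvalue
$\lambda_1$, then $u=e^{-\lambda_1t/(p-1)}f$ is a solution with
$H(u)\ge cT$. Since $T+T^{-1/(p-1)}\ge1$, these two examples prove the
theorem for bounded $K$. It remains to account for the first two terms of
$\HH$ when $K$ is large.

For $0<\rho\le1/4$ and $|x|<1$ put
\[
G(s)=\int_s^2z^{\frac{1-n}{p-1}}\,dz,\qquad
h(x)=\int_{|x|}^2\Bigl(\frac z{\max\{z,\rho\}^n}\Bigr)^{\frac1{p-1}}dz.
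\]
Then $|\nabla h|^{p-2}\nabla h=-x/\max\{|x|,\rho\}^n$. Define
\[
\gamma=\frac{|\nabla h|}h,\qquad
A=\frac{|\nabla h|^{p-2}\nabla h}{h^{p-1}},\qquad
V=\frac{n\chi_{B(0,\rho)}}{\rho^nh^{p-1}}.
\]
The field $A$ is Lipschitz, $|A|=\gamma^{p-1}$ and
$-\dv A=V+(p-1)\gamma^p$. For $|x|\ge\rho$ we have $h=G(|x|)$ and
$\gamma\ge1/2$. Moreover,
\[
c\rho^{\frac{p-n}{p-1}}\le G(\rho)\le2\rho^{\frac{1-n}{p-1}},\qquad
G(\rho)\le h\le CG(\rho)\ \text{ in }B(0,\rho).
\]
Thus $n\rho^{-n}G(\rho)^{1-p}$ lies between $c\rho^{-1}$ and
$C\rho^{-p}$. For every large $\lambda\ge2$ we can therefore choose
$\rho$ so that this quantity equals $(p-1)\lambda$. Then
\begin{equation}\label{V}
\rho\le C\lambda^{-1/p},\qquad
c\lambda\le V\le(p-1)\lambda\ \text{ in }B(0,\rho).
\end{equation}

Let $u=e^{-\lambda^pt}h^\lambda$. Since
$|\nabla u|^{p-2}\nabla u=\lambda^{p-1}u^{p-1}A$ and
$A\cdot\nabla u=\lambda\gamma^pu$, we have
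\[
\Delta_pu=\lambda^{p-1}u^{p-1}\bigl((p-1)(\lambda-1)\gamma^p-V\bigr)
\ge-(p-1)\lambda^pu^{p-1}=\partial_t(u^{p-1}).
\]
So $u$ is a subsolution.

Now let $\phi\ge0$ be a test function, and put $v=u+\phi$ and
$\psi=v^p-vu^{p-1}$. Convexity in $v$ gives $\psi\ge(p-1)u^{p-1}\phi$.
As in the proof of Picone's inequality, we multiply $-\dv A$ by $\psi$,
integrate by parts, and use Young's inequality. With all integrals taken
over $\{\phi>0\}$ with respect to $\nu$,
\begin{align*}
\int(V+(p-1)\gamma^p)\psi
&=\int\bigl((pv^{p-1}-u^{p-1})A\cdot\nabla v
-(p-1)\lambda\gamma^pvu^{p-1}\bigr)\\
&\le\int\bigl(|\nabla v|^p+(p-1)\gamma^pv^p
-(p-1)\lambda\gamma^pvu^{p-1}\bigr).
\end{align*}
The terms with $\gamma^pv^p$ cancel, and we are left with
\begin{equation}\label{picone}
\int\bigl(V\psi+(p-1)(\lambda-1)\gamma^pvu^{p-1}\bigr)\le\int|\nabla v|^p.
\end{equation}
By \eqref{V}, and since $\gamma\ge1/2$ outside $B(0,\rho)$, the integrand
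on the left is at least $c\lambda(u^{p-1}\phi+\gamma^pu^p)$. Hence
\begin{align*}
p\int u^{p-1}\phi_t+\int|\nabla u|^p
&=\lambda^p\int\bigl(p(p-1)u^{p-1}\phi+\gamma^pu^p\bigr)\\
&\le C_5\lambda^{p-1}\int|\nabla v|^p.
\end{align*}
Choose $\lambda$ so that $C_5\lambda^{p-1}=K$. We have then proved
\eqref{qm} for test functions of either sign, with $\{\phi\ne0\}$ in
place of $\supp\phi$. For general $\phi$ we add the inequalities for
$\max\{\phi,0\}$ and $\min\{\phi,0\}$. Since $\nabla\phi=0$ almost
everywhere on $\{\phi=0\}$, it follows that $u$ is a $K$-quasiminimizer.

Finally, compare the values of $u$ at $(0,-2^{-p}T)\in\delta Q^-$ and at
$(x,2^{-p}T)\in\delta Q^+$, where $|x|=1/3$. This gives
\[
H(u)\ge2^{1-p}\lambda^pT+\lambda\log\frac{G(\rho)}{G(1/3)}.
\]
The last quotient is always at least $G(1/4)/G(1/3)>1$. By \eqref{V}, it
is at least $c\log\lambda$ if $n=p$, and at least
$c\lambda^{(n-p)/(p(p-1))}$ if $n>p$. Its logarithm is therefore at least
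$cL(K)$ in all cases, and
$H(u)\ge c\bigl(K^{p/(p-1)}T+K^{1/(p-1)}L(K)\bigr)$.
\end{proof}

\begin{remark}
Inequality \eqref{picone} does not use the relation between $\rho$ and
$\lambda$. It shows that, for $\lambda\ge2$ and every $\rho$, the time
independent function $h^\lambda$ is a quasisuperminimizer with
$K=C\lambda^{p-1}$. Suppose that $n>p$ and $q\lambda(n-p)\ge n(p-1)$. As
$\rho\to0$, the integral of $h^{\lambda q}$ over a fixed ball centred at
the origin tends to infinity, while the infimum of $h^\lambda$ stays
bounded. Hence the exponent $cK^{-1/(p-1)}$ in Lemma~\ref{lem:weak} has
the optimal order for $n>p$.
\end{remark}

\end{document}
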